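\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\cJ}{\mathcal J}
\title{Rational Points on Cayley's Cubic Surface\\ through a Toric Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula
\[
N_U(B)\sim c_{\mathrm{Peyre}}B(\log B)^6
\]
for the split Cayley cubic surface, first obtained by Zhao.
The complement $U$ of the nine lines is an open subset of a
two-dimensional torus. The height of a point is a toric expression
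divided by the largest modulus to which the point is congruent to the
identity, and by symmetry this modulus may be taken below $B^{1/3}$.
In that range we detect the congruence with Dirichlet characters, and
two standard moment bounds for $L$-functions control the errors.
This one count applies to almost every block of torsor variables.
An elementary upper bound and dominated convergence complete the proof.
\end{abstract}

\section{Introduction}

Let $S\subset\mathbb P^3_\Q$ be Cayley's cubic surface
\begin{equation}\label{surface}
x_2x_3x_4+x_1x_3x_4+x_1x_2x_4+x_1x_2x_3=0.
\end{equation}
Throughout, $i,j,k,l$ denote distinct elements of $\{1,2,3,4\}$.
The four coordinate points are nodes of $S$, and its nine lines are
$x_i=x_j=0$ and $x_i+x_j=x_k+x_l=0$. Their complement $U$ is given by
\[
x_i\ne0,\qquad x_i+x_j\ne0,\qquad \sum_i x_i^{-1}=0.
\]
For $x\in U(\Q)$ with coprime integer coordinates let
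$H(x)=\max_i|x_i|$, and let $N_U(B)$ be the number of such points with
$H(x)\le B$.

The minimal resolution of $S$ has Picard rank $7$, so the conjecture of
Manin and Peyre \cite{FMT,Peyre} predicts
$N_U(B)\sim c_{\mathrm{Peyre}}B(\log B)^6$.
Heath-Brown \cite{HB03} showed that $N_U(B)$ has this order of
magnitude. He used the universal torsor, which is also described by
Derenthal and Tschinkel \cite{DT}. The asymptotic formula was proved
recently by Zhao \cite{Zhao}. Our purpose is to give a simpler proof.

\begin{theorem}\label{main}
As $B\to\infty$,
\[
N_U(B)=c_{\mathrm{Peyre}}B(\log B)^6+o\bigl(B(\log B)^6\bigr),
\]
where
\[
c_{\mathrm{Peyre}}=\frac{\mathfrak S}{80}\int_0^2\frac{\log(1+s)}s\,ds,
\qquad
\mathfrak S=\prod_p\Bigl(1-\frac1p\Bigr)^7\Bigl(1+\frac7p+\frac1{p^2}\Bigr).
\]
\end{theorem}

The factors of $\mathfrak S$ are positive and equal to $1+O(p^{-2})$,
so the product converges absolutely and is positive.

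The proof rests on the coordinates $\xi=-x_1/x_2$, $\eta=-x_3/x_4$,
which embed $U$ in $\mathbb G_m^2$. A rational point of this torus is
described by two signs and eight positive integers $w_1,\dots,w_8$
that satisfy no equation. Up to a factor depending on the real numbers
$\xi,\eta$, its height on $S$ is $w_1\cdots w_8/g$, where $g$ is the
largest modulus with $\xi\equiv\eta\equiv1\pmod g$. To count points with
$g\asymp Q$, we must therefore impose a congruence of density about
$Q^{-2}$ on about $BQ$ vectors. Square-root cancellation suffices for
this when $Q<B^{1/3}$. Each of the three ways of dividing the indices
into two pairs gives such a system of coordinates, and the product of
the three moduli is $|x_1+x_2+x_3+x_4|\le4B$. So the smallest modulus
is almost always in the required range.

Zhao's proof divides the parameters into four ranges. It treats them by
Poisson summation and by a two-dimensional lattice count, whose error
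term needs two separate averages of shortest vectors, one of them based
on trilinear forms. It also needs a uniform divisibility estimate to
remove a finite sieve. None of these steps occurs here. Our analytic
inputs are the moment bounds \eqref{eighth} and \eqref{fourth}, the
P\'olya--Vinogradov inequality, and a standard bound for primitive
points on a plane. No result of \cite{Zhao} is assumed, and the upper
bound of \cite{HB03} is reproved along the way.

Several ideas come from earlier work. Zhao also selects the smallest
modulus, recovers two torsor variables from a greatest common divisor,
and treats real characters by means of \cite{HB95}. An expansion of the
same pair of congruences in two characters appears in
\cite[Lemma~3.1]{Zhao}, where it gives an upper bound for a fixed
modulus. The new point is that on average over the modulus this
expansion gives the main term itself, in every range.
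Section~\ref{s:upper} follows the method of
\cite[Sections~4--6]{HB03}, with an added saving near the lines.
The use of symmetry to obtain small moduli, and the removal of large
M\"obius variables through points of smaller height, are familiar from
the quintic del Pezzo surface \cite{dlB,BD}. The factorization into
$L$-functions in Section~\ref{s:toric} is an explicit case of that of
Batyrev and Tschinkel \cite{BT}. For equidistribution in residue classes
on general toric varieties, see Huang \cite{Huang}.

Section~\ref{s:upper} contains the upper bounds.
Section~\ref{s:toric} introduces the toric coordinates and proves
equidistribution on average over the modulus, and
Section~\ref{s:block} deduces the main term on a block.
Section~\ref{s:const} computes Peyre's constant.
Section~\ref{s:global} integrates over the blocks.

\section{Uniform upper bounds and boundary estimates}\label{s:upper}

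We bound the number of points in a block of torsor variables, with a
saving when a coordinate $x_i$ or a sum $x_i+x_j$ is small.

\subsection{Notation and the torsor identities}

We recall the parametrization of \cite[Section~2]{HB03}. The letter $e$
denotes an unordered pair of indices. For six numbers $z_e$ put
\[
P=\prod_ez_e,\qquad A_i=z_{jk}z_{jl}z_{kl},\qquad C_i=z_{ij}z_{ik}z_{il}.
\]
Given $x\in U(\Q)$, let $(n_i)$ be the primitive integer vector
proportional to $(x_i^{-1})$ with $n_1>0$. Since $\sum n_i=0$, no prime
divides three of the $n_i$. Hence the integers $z_{ij}=\gcd(n_k,n_l)$
are pairwise coprime, and $n_i=A_iy_i$ with nonzero integers $y_i$.
Permuting the coordinates of $x$ permutes the $z_e$ in the same way.
The relation $\gcd(n_i,n_j)=z_{kl}$ says that $z_{ik}z_{il}y_j$ and
$z_{jk}z_{jl}y_i$ are coprime. Thus
\begin{equation}\label{coprime}
\gcd(z_e,z_{e'})=1\quad(e\ne e'),\qquad
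\gcd(y_i,y_j)=\gcd(y_i,z_{ij})=1.
\end{equation}
We represent $x$ by the vector
\begin{equation}\label{xi}
x_i=n_jn_kn_l/P=C_iy_jy_ky_l.
\end{equation}
It is primitive: a prime factor of $y_i$ does not divide $x_i$, and a
prime factor of $z_{ij}$ dividing no $y$ does not divide $x_k$.

The integer $n_i+n_j=-n_k-n_l$ is nonzero and divisible by $z_{kl}$ and
by $z_{ij}$. Write it as $z_{ij}z_{kl}v_{ij}$, so that
$v_{kl}=-v_{ij}\ne0$. This definition and the identity
$(n_i+n_j)(n_i+n_k)=n_jn_k-n_in_l$ give
\begin{align}
z_{ik}z_{il}y_j+z_{jk}z_{jl}y_i&=z_{ij}v_{ij},\label{lin}\\
z_{il}^2y_jy_k-z_{jk}^2y_iy_l&=v_{ij}v_{ik}.\label{quad}
\end{align}
By \eqref{coprime}, the three terms of each equation are pairwise coprime.

Fix a smooth function $\Theta\ge0$ supported in $[1,2]$ with
$\int\Theta(t)\,dt/t=1$. For $B\ge2$ and $\bu=(u_e)\in\R^6$ put
\[
\Theta_\bu(x)=\prod_e\Theta(z_eB^{-u_e}),\qquad
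N(\bu,B)=\sum_{\substack{x\in U(\Q)\\H(x)\le B}}\Theta_\bu(x).
\]
Then
\begin{equation}\label{integral}
N_U(B)=(\log B)^6\int_{\R^6}N(\bu,B)\,d\bu.
\end{equation}
The plan is to majorize $N(\bu,B)/B$ uniformly, and then to find its
limit for almost every fixed $\bu$. The second step will need no
uniformity in $\bu$.

\subsection{Two counting lemmas}

\begin{lemma}[{\cite[Lemma~6]{HB03}}]\label{plane}
Let $\mathbf a\in\Z^3$ be primitive and let $H_1,H_2,H_3>0$. The number
of primitive $\mathbf t\in\Z^3$ with $\mathbf a\cdot\mathbf t=0$ and
$|t_\nu|\le H_\nu$ is at most
\[
4+12\pi\frac{H_1H_2H_3}{\max_\nu|a_\nu|H_\nu}.
\]
\end{lemma}

We apply this to \eqref{lin} and \eqref{quad} after fixing all but one
linear variable in each term. Both vectors are then primitive, because
the terms are coprime.

\begin{lemma}\label{roots}
For $V,Y\ge1$ and any nonzero integer $a$,
\[
\sum_{1\le v\le V}\ \sum_{\substack{0<|y|\le Y\\ \gcd(ay,v)=1}}
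\#\{\theta\bmod v:\theta^2\equiv ay\}
\ll VY\bigl(1+Y^{-1/5}\log 2V\bigr).
\]
\end{lemma}

\begin{proof}
We may take $y>0$, at the cost of considering both $a$ and $-a$. Let $d$
run over odd positive integers. The number of roots is at most
$4\sum_{d\mid v}(\frac{ay}d)$, and this expression is nonnegative even if
$\gcd(ay,v)>1$. Our sum is therefore at most
\[
4\sum_{d\le V}\frac Vd\,\Bigl|\sum_{y\le Y}\Bigl(\frac yd\Bigr)\Bigr|.
\]
Put $\Sigma(D)=\sum_{d\le D}|\sum_{y\le Y}(\frac yd)|$. Apply the
P\'olya--Vinogradov inequality to the sum over $y$ when $d$ is not a
square. Alternatively, use Cauchy's inequality and apply it to
$\sum_d(\frac{yy'}d)$ when $yy'$ is not a square; only $O(Y\log2Y)$ pairs
have $yy'$ square. The two resulting bounds are
\[
\Sigma(D)\ll D^{1/2}Y+D^{3/2}\log2D,\qquad
\Sigma(D)^2\ll D(DY+Y^3)\log2Y.
\]
Using the first for $D\le Y^{3/2}$ and the second otherwise, we obtain
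$\Sigma(D)\ll D^{1/2}Y+DY^{4/5}$. Dyadic summation proves the lemma.
\end{proof}

\subsection{The bound on one block}

Given positive numbers $\mathbf Z=(Z_e)$, write
\[
R_2=Z_{12}Z_{34},\qquad R_3=Z_{13}Z_{24},\qquad R_4=Z_{14}Z_{23},\qquad
P_0=R_2R_3R_4.
\]

\begin{proposition}\label{block}
Let $X_1\ge X_2\ge X_3=X_4>0$ and $0<s\le1$. Let $\mathcal N$ count the
$x\in U(\Q)$ with
\[
z_e\asymp Z_e,\qquad |x_i|\asymp X_i,\qquad |x_1+x_2|\ll sX_1.
\]
Then
\[
\mathcal N\ll\sigma s^{1/4}X_1^{2/3}X_4^{1/3},\qquad
\sigma=1+\Bigl(\frac{\min_iC_i(\mathbf Z)}{X_4}\Bigr)^{1/15}\log(2+X_1).
\]
The implied constant depends only on those in the hypotheses.
\end{proposition}

\begin{proof}
Put $r_i=X_4/X_i$, so that $r_1\le r_2\le r_3=r_4=1$, and define $T$ by
$X_1=r_2T^3/P_0$. By \eqref{xi} we have $|n_i|\asymp r_iT$ and
$|n_1+n_2|\ll sr_2T$. Hence $|y_i|\asymp Y_i$ and $|v_{1j}|\ll V_j$, where
\begin{equation}\label{scales}
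Y_i=\frac{r_iT}{A_i(\mathbf Z)},\qquad
V_2=\frac{sr_2T}{R_2},\qquad V_3=\frac T{R_3},\qquad V_4=\frac T{R_4}.
\end{equation}
Note that
\begin{equation}\label{products}
P_y:=Y_1Y_2Y_3Y_4=r_1r_2T^4/P_0^2,\qquad V_2V_3V_4=sX_1.
\end{equation}
We may assume $\mathcal N>0$, so that all $Z_e,Y_i,V_j$ are $\gg1$.
We count in two orders.

\emph{First order.} Let $(i,j,k,l)$ be $(1,4,2,3)$ or $(2,3,1,4)$, and put
$K=T/Z_{kl}$. In the three terms of \eqref{lin}, the ranges of the
variables have products $K$, $r_iK$ and $K$. In each term fix all the
variables except one of longest range. By Lemma~\ref{plane}, the number
of solutions of \eqref{lin} is
\[
\ll K^{2/3}(r_iK)^{2/3}K^{1/2}+r_iK^2\ll r_i^{2/3}K^2.
\]
For each solution, the equation
$z_{13}^2y_2y_4-z_{24}^2y_1y_3=v_{12}v_{14}$ is linear in
$(y_k,y_l,v_{12})$, and its first term has size $V_2V_4/s$. It therefore
has $O(1+sY_kY_l/V_4)$ solutions. Finally $z_{kl}$ is determined by
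\eqref{lin} for the pair $kl$. Since $K^2Y_kY_l/V_4=r_kT^3/P_0$ and
$r_i^{2/3}r_k\le r_1^{2/3}r_2$, we get
\[
\mathcal N\ll sr_1^{2/3}X_1+r_i^{2/3}T^2/Z_{kl}^2.
\]
Taking the geometric mean of the last term over the two choices of
indices gives
\begin{equation}\label{first}
\mathcal N\ll sr_1^{2/3}X_1+(r_1r_2)^{1/3}T^2/R_4.
\end{equation}

\emph{Second order.} We first bound the number $\mathcal M$ of solutions of
\begin{equation}\label{fibres}
z_{14}^2y_2y_3-z_{23}^2y_1y_4=v_{12}v_{13}.
\end{equation}
The first term has size $\gamma=V_2V_3/s$, and
$R_4^2P_y=\gamma^2r_1/r_2$. Let $v$ be the one of $v_{12},v_{13}$ with
the shorter range $V$, and let $V'$ be the range of the other. Then
$VV'=s\gamma$ and $V\le(s\gamma)^{1/2}$. Fix $v$, $z_{14}$, $z_{23}$, and
the $y$ of shorter range in each term. Lemma~\ref{plane} gives
\begin{equation}\label{Ma}
\mathcal M\ll VR_4P_y^{1/2}+sR_4P_y.
\end{equation}

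Alternatively, fix $v$ and all the $y_i$. Then
$y_2y_3z_{14}\equiv\theta z_{23}\pmod v$, where $\theta$ is a square root
of the unit $y_1y_2y_3y_4$. For given $\theta$, distinct reduced
fractions $z_{14}/z_{23}$ differ by $\gg|v|/Z_{23}^2$. By \eqref{fibres}
they all lie in an interval of length $O(|v|V'\gamma^{-1}Z_{14}/Z_{23})$.
So there are $O(1+R_4V'/\gamma)$ of them. We sum over $v$, $\theta$ and
the $y_i$ by Lemma~\ref{roots}, applied to the $y_i$ of longest range $Y$.
Here $V\ll X_1$ by \eqref{products}, and $Y^3\gg X_4/C_i(\mathbf Z)$ for
every $i$ by \eqref{xi}. Thus
\begin{equation}\label{Mb}
\mathcal M\ll\sigma(VP_y+sR_4P_y).
\end{equation}
Taking the geometric mean of the first terms in \eqref{Ma} and \eqref{Mb},
\[
\mathcal M\ll\sigma\bigl(VR_4^{1/2}P_y^{3/4}+sR_4P_y\bigr)
\ll\sigma s^{1/2}(r_2/r_1)^{1/4}R_4P_y.
\]

For each solution of \eqref{fibres}, the equation
$z_{12}z_{14}y_3+z_{23}z_{34}y_1=z_{13}v_{13}$ is linear in
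$(z_{12},z_{34},z_{13})$, with first term of size $T/Z_{24}$. It has
$O(1+R_2R_3/T)$ solutions, and $z_{24}$ is then determined by
\eqref{lin}. As $P_0P_y/T=r_1X_1$, it follows that
\begin{equation}\label{second}
\mathcal N\ll\sigma s^{1/2}r_1^{3/4}X_1
+\sigma s^{1/2}(r_2/r_1)^{1/4}R_4P_y.
\end{equation}

The first terms of \eqref{first} and \eqref{second} are at most
$\sigma s^{1/4}r_1^{1/3}X_1$. So is the geometric mean of their second
terms, which equals $\sigma^{1/2}s^{1/4}r_1^{13/24}r_2^{-5/24}X_1$.
This is the asserted bound.
\end{proof}

\subsection{An integrable majorant}

Put $\lambda_i(\bu)=1-u_{ij}-u_{ik}-u_{il}$. Since $z_e\ge1$ and
$C_i\le|x_i|$, the function $N(\bu,B)$ vanishes outside the bounded set
\[
\Pi=\{\bu\in\R^6:u_e\ge-1,\ \lambda_i(\bu)\ge0\text{ for all }e,i\}.
\]
On $\Pi$ define $\sigma_B(\bu)=1+B^{-\max_i\lambda_i(\bu)/15}\log B$.
The four functions $\lambda_i$ have independent linear parts, and
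$\max\lambda_i\ge\frac14\sum\lambda_i$. Using them as four of the
coordinates, we find that
\begin{equation}\label{sigma}
\int_\Pi(\sigma_B(\bu)-1)\,d\bu\ll(\log B)^{-3}.
\end{equation}

\begin{corollary}\label{majorant}
Let $B\ge2$, $\bu\in\Pi$ and $0<\rho,s\le1$. Then
$N(\bu,B)\ll B\sigma_B(\bu)$. The points with
\[
\min_i|x_i|\le\rho B\qquad\text{or}\qquad\min_{i\ne j}|x_i+x_j|\le sB
\]
contribute at most
$\bigl(O(\rho^{1/4})+O_\rho(s^{1/4})\bigr)B\sigma_B(\bu)$ to $N(\bu,B)$.
Moreover
\begin{equation}\label{order}
N_U(B)\ll B(\log B)^6.
\end{equation}
\end{corollary}

\begin{proof}
By symmetry we may order the coordinates so that
$|x_1|\ge\dots\ge|x_4|$. Then $\sum x_i^{-1}=0$ gives $|x_3|\le3|x_4|$.
Divide the $|x_i|$ into dyadic ranges. If $X_4=2^{-n}B$, there are at most
$(n+1)^2$ choices of $X_1,X_2$. By Proposition~\ref{block} with $s=1$,
each contributes $O(2^{-4n/15}B\sigma_B(\bu))$. Hence the points with
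$\min|x_i|\le\rho B$ contribute $O(\rho^{1/4}B\sigma_B(\bu))$, and
$\rho=1$ gives the first assertion. For the points with
$\min|x_i|>\rho B$ and $|x_i+x_j|\le sB$, relabel so that
$\{i,j\}=\{1,2\}$ and apply the proposition with every $X_i=B$.
Finally, \eqref{order} follows from \eqref{integral} and \eqref{sigma}.
\end{proof}

\section{Averaging a toric congruence over the modulus}\label{s:toric}

We now replace the torsor equations by a pair of congruences, and count
their solutions.

\subsection{Toric coordinates}

Let $(a_\nu,b_\nu)$, for $\nu=1,\dots,8$, be the vectors
\[
(1,0),\ (1,1),\ (0,1),\ (-1,1),\ (-1,0),\ (-1,-1),\ (0,-1),\ (1,-1).
\]
We read the index $\nu$ modulo $8$. Call $\bw\in\Z_{>0}^8$
\emph{admissible} if entries with distinct, nonadjacent indices are
coprime. For $\kappa\in\{\pm1\}^2$ put
\begin{equation}\label{toric}
\xi=\kappa_1\prod_\nu w_\nu^{a_\nu}=\kappa_1\frac{w_8w_1w_2}{w_4w_5w_6},
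\qquad
\eta=\kappa_2\prod_\nu w_\nu^{b_\nu}=\kappa_2\frac{w_2w_3w_4}{w_6w_7w_8}.
\end{equation}
Every element of $\Z^2$ is in exactly one way a nonnegative integral
combination of the eight vectors that involves at most two adjacent
ones. Apply this to the $p$-adic valuations of $(\xi,\eta)$ for each $p$.
It shows that \eqref{toric} is a bijection from the pairs $(\kappa,\bw)$
with $\bw$ admissible onto $(\Q^\times)^2$. Define the integers
\[
\Delta_1=(1-\xi)w_4w_5w_6,\qquad \Delta_2=(1-\eta)w_6w_7w_8,\qquad
g=\gcd(\Delta_1,\Delta_2).
\]

\begin{lemma}\label{param}
The map $x\mapsto(\xi,\eta)=(-x_1/x_2,-x_3/x_4)$ identifies $U$ with
\[
\mathcal U=\{(\xi,\eta):\xi,\eta\notin\{0,1\},\ \xi\ne\eta^{\pm1}\}.
\]
If $x\in U(\Q)$ corresponds to $(\kappa,\bw)$, then
\begin{equation}\label{zw}
z_{12}=\frac{|\Delta_1|}g,\qquad z_{34}=\frac{|\Delta_2|}g,\qquad
(z_{13},z_{23},z_{24},z_{14})=(w_2,w_4,w_6,w_8),
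\end{equation}
and the primitive representatives of $x$ are
\begin{equation}\label{xw}
\pm\frac{w_1\cdots w_8}g\,\mathbf x(\xi,\eta),\qquad
\mathbf x(\xi,\eta)=(1-\xi,\ 1-\xi^{-1},\ \eta-1,\ \eta^{-1}-1).
\end{equation}
\end{lemma}

\begin{proof}
Scale $x\in U$ so that $x_1^{-1}+x_2^{-1}=1$. Then
$x_3^{-1}+x_4^{-1}=-1$, and so $x=\mathbf x(\xi,\eta)$. Conversely, this
vector defines a point of $U$ exactly when $(\xi,\eta)\in\mathcal U$.

For $x\in U(\Q)$ we have $\xi=-n_2/n_1$ and $\eta=-n_4/n_3$. Hence
\eqref{toric} holds with
\[
\bw=(|y_2|,z_{13},|y_4|,z_{23},|y_1|,z_{24},|y_3|,z_{14}),
\]
and this vector is admissible by \eqref{coprime}. We then have
\[
|\Delta_1|=\frac{|n_1+n_2|}{z_{34}}=z_{12}|v_{12}|,\qquad
|\Delta_2|=\frac{|n_3+n_4|}{z_{12}}=z_{34}|v_{12}|.
\]
Thus $g=|v_{12}|$, and \eqref{zw} follows. Finally \eqref{xi} gives
$|x_1|=z_{12}w_1w_2w_3w_7w_8=|1-\xi|w_1\cdots w_8/g$, which determines the
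scalar in \eqref{xw}.
\end{proof}

\subsection{Moments of Dirichlet $L$-functions}

We use two published bounds, valid for $M\ge1$ and $t\in\R$. A star
restricts a sum to primitive characters. The first is Huxley's
consequence of the large sieve \cite{Huxley}, in the form of
\cite[Theorem~7.34]{IK}:
\begin{equation}\label{eighth}
\sum_{m\le M}\ \sideset{}{^*}\sum_{\chi\bmod m}|L(\tfrac12+it,\chi)|^8
\ll M^2(1+t^2)\log^{17}\bigl(M(2+|t|)\bigr).
\end{equation}
The second is due to Heath-Brown \cite[Theorem~2]{HB95}:
\begin{equation}\label{fourth}
\sum_{m\le M}\ \sideset{}{^*}\sum_{\substack{\chi\bmod m\\ \chi\text{ real}}}
|L(\tfrac12+it,\chi)|^4\ll_\varepsilon\bigl(M(1+|t|)\bigr)^{1+\varepsilon}.
\end{equation}
A primitive character of conductor $d$ induces at most $M/d$ characters
to moduli $m\le M$, and the missing Euler factors are $O(m^\varepsilon)$.
Summing dyadically over $d$, we obtain
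\begin{equation}\label{moments}
\begin{aligned}
\sum_{m\le M}\sum_{\chi\bmod m}|L(\tfrac12+it,\chi)|^8
&\ll M^{2+\varepsilon}(1+|t|)^3,\\
\sum_{m\le M}\sum_{\substack{\chi\bmod m\\ \chi\text{ real}}}
|L(\tfrac12+it,\chi)|^4&\ll M^{1+\varepsilon}(1+|t|)^3.
\end{aligned}
\end{equation}
These sums include the principal character $\chi_0$, for which the
convexity bound for $\zeta$ gives
$|L(\frac12+it,\chi_0)|^8\ll m^\varepsilon(1+|t|)^3$.

For characters $\chi,\psi$ modulo $m$, let $\chi_\nu$ be the character
$\chi^{a_\nu}\psi^{b_\nu}$ modulo $m$. For $\cJ\subseteq\{1,\dots,8\}$ let
$\Gamma_\cJ(m)$ be the set of pairs $(\chi,\psi)$ with $\chi_\nu=\chi_0$
for all $\nu\in\cJ$. Write $\dim\cJ$ for the dimension of the span of the
$(a_\nu,b_\nu)$ with $\nu\in\cJ$.

\begin{lemma}\label{Lavg}
For every $\cJ$ and all real $t_\nu$,
\[
\sum_{m\le M}\ \sum_{(\chi,\psi)\in\Gamma_\cJ(m)}\
\prod_{\nu\notin\cJ}|L(\tfrac12+it_\nu,\chi_\nu)|
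\ll_\varepsilon M^{3-\dim\cJ+\varepsilon}\prod_{\nu\notin\cJ}(1+|t_\nu|)^3.
\]
\end{lemma}

\begin{proof}
If $\dim\cJ\le1$, bound the product by
$1+\sum_{\nu\notin\cJ}|L(\frac12+it_\nu,\chi_\nu)|^8$.
When $\cJ$ is empty, each map $(\chi,\psi)\mapsto\chi_\nu$ has fibres of
size $\varphi(m)$, and the first line of \eqref{moments} gives the result.
When $\dim\cJ=1$, the pairs in $\Gamma_\cJ(m)$ have one of the forms
$(\chi_0,\chi)$, $(\chi,\chi_0)$, $(\chi,\chi)$, $(\chi,\overline\chi)$.
Each $\chi_\nu$ is then $\chi^a$ for a fixed $a$ with $|a|\le2$. For
$a\ne0$ the map $\chi\mapsto\chi^a$ has fibres of size $O(m^\varepsilon)$,
and the same line applies. For $a=0$ we use the bound for $\chi_0$.

If $\dim\cJ=2$, then either $\chi=\psi=\chi_0$ or
$\chi\psi=\chi\overline\psi=\chi_0$. In both cases $\chi=\psi$ is real.
So $\chi_\nu=\chi_0$ for even $\nu$, and $\chi_\nu=\chi$ for the four odd
$\nu$. Bound the product of the odd factors by $1$ plus the sum of their
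fourth powers. There are $O(m^\varepsilon)$ real characters modulo $m$,
and the second line of \eqref{moments} finishes the proof.
\end{proof}

\subsection{Equidistribution on average}

Put
\[
\mathfrak S_0=\prod_p\Bigl(1-\frac1p\Bigr)^6\Bigl(1+\frac6p+\frac1{p^2}\Bigr),
\qquad
f(m)=\prod_{p\mid m}\Bigl(1+\frac6p+\frac1{p^2}\Bigr)^{-1}.
\]
For $\bW=(W_1,\dots,W_8)$ write $\bw/\bW=(w_\nu/W_\nu)_\nu$ and
$W=W_1\cdots W_8$.

\begin{theorem}\label{equi}
Let $W_\nu\ge1$ and $1\le M\le W$, and fix $\kappa$. For $m\le M$ let
$\phi_m$ be a smooth function supported in a fixed compact subset of
$\R_{>0}^8$, with derivatives of each order bounded independently of $m$.
Put
\[
\mathcal S_m=\sum_{\substack{\bw\text{ admissible}\\ m\mid g}}\phi_m(\bw/\bW).
\]
Then
\[
\sum_{m\le M}\Bigl|m^2\mathcal S_m-\mathfrak S_0f(m)W\int\phi_m\Bigr|
\ll W^{1+\varepsilon}M\,\mathcal R(M),
\]
where
\[
\mathcal R(M)=\frac{M^2}{W^{1/2}}
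+M\max_\nu\Bigl(\frac{W_\nu W_{\nu+4}}W\Bigr)^{1/2}
+\max_\nu W_\nu^{-1/2}.
\]
The implied constant depends only on $\varepsilon$, the compact set and
the bounds for the derivatives.
\end{theorem}

\begin{proof}
For admissible $\bw$, both fractions in \eqref{toric} are in lowest
terms. Hence $m\mid g$ if and only if every $w_\nu$ is coprime to $m$ and
$\xi\equiv\eta\equiv1\pmod m$. The indicator of this condition is
\[
\frac1{\varphi(m)^2}\sum_{\chi,\psi\bmod m}
\chi(\kappa_1)\psi(\kappa_2)\prod_\nu\chi_\nu(w_\nu).
\]

Choose $c\ge2$ so that the supports lie in $(0,c]^8$. Then $w_\nu\le cW$,
and admissibility need only be imposed at primes $p\le cW$. At $p$ it
says that $E=\{\nu:p\mid w_\nu\}$ is empty, a singleton or an adjacent
pair. Summing over these seventeen sets, define
\[
G(X_1,\dots,X_8)=\sum_E\prod_{\nu\in E}X_\nu\prod_{\nu\notin E}(1-X_\nu).
\]
The same sum over all subsets equals $1$, so $G-1$ has no terms of degree
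less than $2$. The entire function
\[
G_{\chi,\psi}(\mathbf s)
=\prod_{p\le cW}G\bigl(\chi_1(p)p^{-s_1},\dots,\chi_8(p)p^{-s_8}\bigr)
\]
is therefore bounded by $\prod_{p\le cW}(1+O(1/p))\ll W^\varepsilon$ when
all $\Re s_\nu\ge\frac12$.

Let $\widetilde\phi_m(\mathbf s)=\int\phi_m(\mathbf t)\prod t_\nu^{s_\nu-1}\,d\mathbf t$.
This is entire, and it is $O(\prod(1+|s_\nu|)^{-5})$ for
$\frac12\le\Re s_\nu\le2$, uniformly in $m$. Mellin inversion and the Euler
product give
\[
\mathcal S_m=\sum_{\chi,\psi}
\frac{\chi(\kappa_1)\psi(\kappa_2)}{\varphi(m)^2(2\pi i)^8}
\int_{\Re s_\nu=2}\widetilde\phi_m(\mathbf s)\,G_{\chi,\psi}(\mathbf s)
\prod_\nu W_\nu^{s_\nu}L(s_\nu,\chi_\nu)\,d\mathbf s.
\]
Move the eight contours in turn to $\Re s_\nu=\frac12$. The only possible
pole in $s_\nu$ is at $1$. It occurs when $\chi_\nu=\chi_0$, and the
residue of the $L$-function is then $\varphi(m)/m$. We obtain one term for
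each set $\cJ$: it is a sum over $\Gamma_\cJ(m)$, with residues taken for
$\nu\in\cJ$ and integrals on the critical line for $\nu\notin\cJ$.

By Lemma~\ref{Lavg}, the contributions of $\cJ$ to $m^2\mathcal S_m$,
summed in absolute value over $m\le M$, are
\[
\ll W^{1+\varepsilon}M^{3-\dim\cJ}\prod_{\nu\notin\cJ}W_\nu^{-1/2}.
\]
A proper subset $\cJ$ is empty, or has dimension $1$ and lies in some
$\{\nu,\nu+4\}$, or has dimension $2$. These three cases give the three
terms of $\mathcal R(M)$.

For the full set only $\chi=\psi=\chi_0$ occurs. Since
$G(X,\dots,X)=(1-X)^6(1+6X+X^2)$, its contribution to $m^2\mathcal S_m$ is
\[
\Bigl(\frac{\varphi(m)}m\Bigr)^6
\prod_{\substack{p\le cW\\p\nmid m}}G\Bigl(\frac1p,\dots,\frac1p\Bigr)\,
W\int\phi_m
=\mathfrak S_0f(m)W\int\phi_m+O(1).
\]
The errors $O(1)$ are acceptable, because $\mathcal R(M)\ge W^{-1/2}$.
\end{proof}

\section{The main term on a block}\label{s:block}

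Fix $\bu\in\R^6$ and put $Z_e=B^{u_e}$. We use the scales \eqref{scales}
with every $X_i=B$ and $s=1$. Thus $T=B^\ell$, where
$\ell=\frac13(1+\sum_eu_e)$. The conditions $Z_e,Y_i,V_j\ge1$ define the
polytope
\[
\Omega=\{\bu\in\R^6:\ u_e\ge0,\ \ u_{jk}+u_{jl}+u_{kl}\le\ell,\ \
u_{ij}+u_{kl}\le\ell\},
\]
the inequalities being imposed for all choices of indices. We have
$\Omega\subset\Pi$, since $B^{\lambda_i(\bu)}=Y_jY_kY_l$.
For $x\in U(\Q)$ put $\tau=w_1\cdots w_8/(gB)$. We give
$\mathcal U(\R)\times\R_{>0}$ the measure
$d\varpi=|\xi\eta|^{-1}d\xi\,d\eta\,d\tau$.

\begin{proposition}\label{local}
Suppose that $\bu\notin\partial\Omega$ and
\begin{equation}\label{largest}
u_{12}+u_{34}>\max(u_{13}+u_{24},\ u_{14}+u_{23}).
\end{equation}
Then for every $F\in C_c^\infty(\mathcal U(\R)\times\R_{>0})$,
\[
\lim_{B\to\infty}\frac1B\sum_{x\in U(\Q)}F(\xi,\eta,\tau)\Theta_\bu(x)
=\frac{\mathfrak S}3\,\mathbf 1_\Omega(\bu)\int F\,d\varpi.
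\]
\end{proposition}

\begin{proof}
Implied constants may depend on $\bu$ and $F$. By \eqref{xw}, the points
counted have $|x_i|\asymp B$. Hence the nonzero integers
$z_e,y_i,v_{1j}$ are $O(Z_e),O(Y_i),O(V_j)$. If $\bu\notin\Omega$, one of
these scales tends to zero and the sum is eventually empty. So let $\bu$
be interior to $\Omega$. All thirteen scales are then positive powers
of~$B$.

\emph{The scales.} Put $Q=V_2$ and
$\bW=(Y_2,Z_{13},Y_4,Z_{23},Y_1,Z_{24},Y_3,Z_{14})$. From \eqref{scales}
and \eqref{products},
\begin{equation}\label{balance}
W_8W_1W_2=W_4W_5W_6=Z_{12}Q,\quad
W_2W_3W_4=W_6W_7W_8=Z_{34}Q,\quad W=BQ.
\end{equation}
By \eqref{largest}, $V_3/Q$ and $V_4/Q$ are positive powers of $B$. Since
$B=QV_3V_4$, so is $W/Q^4=V_3V_4/Q^2$. So are the quantities
$W/(Q^2W_\nu W_{\nu+4})$, which for $\nu=1,2,3,4$ equal
\[
Z_{34}^2,\qquad P_y^{1/2}V_3/Q,\qquad Z_{12}^2,\qquad P_y^{1/2}V_4/Q.
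\]
Consequently there is $\delta=\delta(\bu)\in(0,1)$ such that
\begin{equation}\label{saving}
\mathcal R(Q)\ll B^{-\delta}.
\end{equation}

\emph{The weight.} Let $(\bw,q)\in\R_{>0}^9$ be real, with
$\Delta_1\Delta_2\ne0$. Define $\xi,\eta$ by \eqref{toric}, define the
$z_e$ by \eqref{zw} with $q$ in place of $g$, and put
$\tau=w_1\cdots w_8/q$. This gives a diffeomorphism
\[
(\kappa,\bw,q)\longmapsto(\xi,\eta,\tau,(z_e))
\in(\R\setminus\{0,1\})^2\times\R_{>0}^7.
\]
Indeed, keep the even-indexed $w_\nu$, and replace $w_1,w_3,w_5,w_7$ in
turn by $|\xi|,|\eta|,z_{12},z_{34}$. At each step the new variable is
proportional to the old one when the others are fixed. After these steps
the four odd-indexed $w_\nu$ are proportional to $q$, so $\tau$ is
proportional to $q^3$. In logarithmic coordinates the Jacobian is
therefore $\pm3$, and
\begin{equation}\label{jacobian}
\frac{d\bw\,dq}{q^2}=\tau\,\frac{dq}q\prod_\nu\frac{dw_\nu}{w_\nu}
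=\frac13\,d\varpi\prod_e\frac{dz_e}{z_e}.
\end{equation}
Let $\Phi_\kappa(\bw,q)=F(\xi,\eta,\tau)\prod_e\Theta(z_e)$, extended by
zero. This is a smooth function of compact support in $\R_{>0}^9$,
independent of $B$. By \eqref{balance}, replacing $(\bw,q)$ by
$(\bw/\bW,q/Q)$ fixes $\xi,\eta$, divides $w_1\cdots w_8/q$ by $B$, and
divides $z_e$ by $Z_e$. By Lemma~\ref{param} and M\"obius inversion, the
sum in the proposition is
\begin{equation}\label{mobius}
\sum_\kappa\sum_{\bw\text{ admissible}}\Phi_\kappa(\bw/\bW,g/Q)
=\sum_\kappa\sum_{q,d\ge1}\mu(d)
\sum_{\substack{\bw\text{ admissible}\\ qd\mid g}}\Phi_\kappa(\bw/\bW,q/Q).
\end{equation}

\emph{Large $d$.} Put $D=B^{\delta/5}$. A nonzero term with $d>D$ has
$g\gg QD$, and its $(\xi,\eta)$ lies in a fixed compact subset of
$\mathcal U(\R)$. By \eqref{xw} it belongs to a point of $U(\Q)$ of height
$\ll W/g\ll B/D$. Each point occurs for $O(B^\varepsilon)$ pairs $(q,d)$,
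by the divisor bound. By \eqref{order}, these terms contribute
$O(B^{1+2\varepsilon}/D)=o(B)$.

\emph{Small $d$.} For each $d\le D$ apply Theorem~\ref{equi} with
$M\asymp QD$, taking $\phi_{qd}=\Phi_\kappa(\,\cdot\,,q/Q)$ and $\phi_m=0$
for $d\nmid m$. Only moduli $m\gg Q$ occur. By \eqref{saving}, the total
error is
\[
\ll D\cdot Q^{-2}\,W^{1+\varepsilon}\,QD\cdot D^2B^{-\delta}
\ll B^{1-\delta/5+2\varepsilon}=o(B).
\]
Write $\Psi(t)=\sum_\kappa\int\Phi_\kappa(\bw,t)\,d\bw$. Extending the sum
over $d$ in the main terms to infinity costs $O(B/D)$. Hence
\eqref{mobius} equals
\begin{equation}\label{qsum}
\mathfrak S_0BQ\sum_{q\ge1}f^*(q)\frac{\Psi(q/Q)}{q^2}+o(B),
\end{equation}
where
\[
f^*(q)=\sum_{d\ge1}\frac{\mu(d)f(qd)}{d^2}
=\prod_{p\mid q}f(p)\Bigl(1-\frac1{p^2}\Bigr)
\prod_{p\nmid q}\Bigl(1-\frac{f(p)}{p^2}\Bigr).
\]

\emph{The sum over $q$.} We have $f^*=f^*(1)\,(1*f_1)$, where $f_1$ is
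multiplicative, is supported on squarefree integers, and satisfies
$f_1(p)\ll1/p$. As $\sum|f_1(n)|/n$ converges, $f^*$ has the mean value
$f^*(1)\sum f_1(n)/n$, which is
\[
\prod_p\Bigl\{\frac{f(p)}p\Bigl(1-\frac1{p^2}\Bigr)
+\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{f(p)}{p^2}\Bigr)\Bigr\}
=\prod_p\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac{f(p)}p\Bigr)
=\frac{\mathfrak S}{\mathfrak S_0}.
\]
Since $Q\to\infty$, partial summation shows that \eqref{qsum} is
$\mathfrak SB\int\Psi(t)t^{-2}dt+o(B)$. By \eqref{jacobian} and the
normalization of $\Theta$, this integral is $\frac13\int F\,d\varpi$.
\end{proof}

\section{The volume and Peyre's constant}\label{s:const}

The minimal resolution $\widetilde S$ of $S$ is the blowup of the plane
$\sum n_i=0$ at the six points $n_k=n_l=0$ \cite[Example~14]{DT}. It is
rational over $\Q$, and the Galois action on its Picard group, of rank
$7$, is trivial. Peyre's constant \cite{Peyre} is therefore
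\begin{equation}\label{peyre}
c_{\mathrm{Peyre}}=\alpha(\widetilde S)\,\omega_\infty
\prod_p\Bigl(1-\frac1p\Bigr)^7\omega_p.
\end{equation}

\subsection{The polytope}

We evaluate $\alpha(\widetilde S)$ as in \cite[Section~6.1]{Zhao}.
Let $L$ be the class of a line, and let $E_{ij}$ be the exceptional curve
over $n_k=n_l=0$. The negative curves lie over the nine lines and the four
nodes. Their classes are
\[
E_{ij},\qquad L-E_{ij}-E_{kl},\qquad L-E_{jk}-E_{jl}-E_{kl},
\]
and they generate the effective cone \cite[Theorem~3.10]{DJT}. Use
coordinates $(\ell,\bu)$ dual to $(L,(E_e))$. The anticanonical slice of
the dual cone lies in the hyperplane $3\ell-\sum u_e=1$. It is $\Omega$,
with the measure $\frac13d\bu$. On the other hand, by
\cite[Theorem~1.3 and Table~1]{DJT}, the constant $\alpha$ of a split
generalized del Pezzo surface of degree $3$ is $1/120$ divided by the
order of the Weyl group of its $(-2)$-curves. For four nodes this order is
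$2^4$. Hence
\begin{equation}\label{alpha}
\tfrac13\operatorname{vol}(\Omega)=\alpha(\widetilde S)=\frac1{1920}.
\end{equation}

\subsection{The local densities}

Put $t_i=x_i^{-1}$, $a=t_1+t_2$ and $b=-t_3-t_4$. The cubic form in
\eqref{surface} is $(a-b)\prod x_i$, and
\[
\prod_i\frac{dx_i}{x_i}=\pm\frac{da\,db\,d\xi\,d\eta}{ab\,\xi\eta}.
\]
The cone over $U$ is parametrized by $x=\tau\,\mathbf x(\xi,\eta)$, where
$\tau=1/a=1/b$. Its Leray form is thus $\pm d\tau\,d\xi\,d\eta/(\xi\eta)$.
The resolution is crepant, so at each place $v$ the local density for our
height is
\[
\omega_v=\int_{\Q_v^2}\frac{d\xi\,d\eta}{|\xi\eta|_v\,h_v(\xi,\eta)},\qquad
h_v=\max\bigl(|1-\xi|_v,|1-\xi^{-1}|_v,|1-\eta|_v,|1-\eta^{-1}|_v\bigr).
\]

Let $v=p$ and $n\ge1$. There are $8n$ pairs of valuations of $(\xi,\eta)$
whose larger absolute value is $n$, and for these $h_p=p^n$. On the pairs
of units $h_p\le1$. The set where $h_p=1$ has measure $1-2/p$, and the set
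where $h_p=p^{-n}$ has measure $p^{-2n}(1-p^{-2})$. Therefore
\[
\omega_p=\Bigl(1-\frac1p\Bigr)^2\sum_{n\ge1}\frac{8n}{p^n}
+\Bigl(1-\frac2p\Bigr)+\Bigl(1-\frac1{p^2}\Bigr)\sum_{n\ge1}\frac1{p^n}
=1+\frac7p+\frac1{p^2}.
\]

At the real place, the set of $\xi$ with $|1-\xi^{\pm1}|\le s$ has
$d\xi/|\xi|$-measure $\Lambda(s)$, where $\Lambda(s)=2\log(1+s)$ for
$s\le2$ and $\Lambda(s)=2\log(s^2-1)$ for $s\ge2$. Hence
\[
\omega_\infty=\int_0^\infty\frac{d(\Lambda(s)^2)}s
=8\int_0^2\frac{\log(1+s)}{s(1+s)}\,ds
+16\int_2^\infty\frac{\log(s^2-1)}{s^2-1}\,ds.
\]
Write $I=\int_0^2s^{-1}\log(1+s)\,ds$. The first integral on the right is
$I-\frac12\log^23$. In the second, substitute $s=1+2/r$ and integrate by
parts to get
\[
\int_0^2\frac{\log(2/r)+\frac12\log(1+r)}{1+r}\,dr=I+\tfrac14\log^23.
\]
So $\omega_\infty=24I$. Together with \eqref{peyre} and \eqref{alpha}, this
gives
\begin{equation}\label{constant}
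c_{\mathrm{Peyre}}=\tfrac13\operatorname{vol}(\Omega)\,\omega_\infty\mathfrak S
=\frac{I\,\mathfrak S}{80}.
\end{equation}

\section{Assembling the blocks}\label{s:global}

\begin{proposition}\label{pointwise}
For almost every $\bu\in\Pi$,
\[
\lim_{B\to\infty}\frac{N(\bu,B)}B
=c(\bu):=\tfrac13\,\omega_\infty\mathfrak S\,\mathbf 1_\Omega(\bu).
\]
\end{proposition}

\begin{proof}
After discarding finitely many hyperplanes, we may assume that
$\bu\notin\partial\Omega$, that the three sums $u_{ij}+u_{kl}$ are
distinct, and that all $\lambda_i(\bu)>0$. In particular
$\sigma_B(\bu)\to1$. Both $N(\bu,B)$ and $\Omega$ are invariant under
permutations of the indices, so we may also assume \eqref{largest}.

By \eqref{xw}, $H(x)\le B$ means $\tau h_\infty(\xi,\eta)\le1$. This region
and the open set $\{\tau h_\infty<1\}$ both have $\varpi$-measure
$\omega_\infty$. Apply Proposition~\ref{local} to functions $F$ increasing
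to the indicator of the open set. This gives
$\liminf N(\bu,B)/B\ge c(\bu)$.

For the upper bound, fix $0<\rho,s\le1$. Let $\mathcal K$ be the set of
$(\xi,\eta,\tau)$ for which the coordinates $x_i'$ of
$\tau\,\mathbf x(\xi,\eta)$ satisfy $\rho\le|x_i'|\le1$ and
$|x_i'+x_j'|\ge s$. It is a compact subset of
$\mathcal U(\R)\times\R_{>0}$, being the image of a compact part of the
cone over $U$ under
$x'\mapsto(-x_1'/x_2',\,-x_3'/x_4',\,|1/x_1'+1/x_2'|^{-1})$.
Choose $F\ge\mathbf 1_{\mathcal K}$ with $\int F\,d\varpi$ arbitrarily
close to $\varpi(\mathcal K)\le\omega_\infty$. Proposition~\ref{local}
bounds the points in $\mathcal K$, and Corollary~\ref{majorant} bounds the
rest. Thus
\[
\limsup_{B\to\infty}\frac{N(\bu,B)}B\le c(\bu)+O(\rho^{1/4})+O_\rho(s^{1/4}).
\]
Let $s\to0$ and then $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{majorant} there is a constant
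$C\ge\frac13\omega_\infty\mathfrak S$ with $N(\bu,B)/B\le C\sigma_B(\bu)$
on $\Pi$. By \eqref{sigma}, replacing $N(\bu,B)/B$ by
$\min(N(\bu,B)/B,C)$ changes its integral by $O((\log B)^{-3})$.
Dominated convergence on the bounded set $\Pi$ now applies. With
\eqref{integral}, Proposition~\ref{pointwise} and \eqref{constant}, it gives
\[
\lim_{B\to\infty}\frac{N_U(B)}{B(\log B)^6}
=\int_\Pi c(\bu)\,d\bu
=\tfrac13\operatorname{vol}(\Omega)\,\omega_\infty\mathfrak S
=c_{\mathrm{Peyre}}.\qedhere
\]
\end{proof}

\end{document}
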